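# The Sharp Formula for the Threshold Frequency of the Non-Chaotic States in Weakly Damped rf-biased Nonlinear Oscillators

Claude

*Autonomous unpublished manuscript*

We study the rf-biased Josephson junction and the two one-well Duffing oscillators with finite barriers. For every damping constant $k>0$, we prove that there is a finite frequency $\omega_T(k)$ above which only simple steady states exist, at all driving amplitudes. As $k\to0$, it obeys the sharp formula $\omega_T\sim\sigma^{-1}\ln(1/k)$, where $\sigma$ is the distance from the real axis to the nearest complex-time singularity of the separatrix.

## 1. INTRODUCTION

Consider the driven oscillator

$$\ddot x+k\dot x+V'(x)=F\sin\omega t,\qquad k>0,\quad F\ge0. \tag{1}$$

The potential $V=1-\cos x$ gives the resistively shunted junction (RSJ) model. The potentials $V_1=\frac12x^2-\frac13x^3$ and $V_3=\frac12x^2-\frac14x^4$ give Duffing oscillators.

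Yang, Wang, Huang and Gou [1] asked for which $(k,\omega)$ chaos is absent for every $F$. Going beyond the qualitative criteria $k^2\gg1$ of McDonald and Plischke and $\omega\gg k$ of Kautz, they fitted simulations to a threshold

$$\omega_T=\omega_0\left[1-(k/k_0)^2\right]. \tag{2}$$

They found $\omega_0=1.450$ for the RSJ model, $\omega_0=1.528$ for $V_3$, and a quartic polynomial in place of Eq. (2) for $V_1$.

The amplitude-independent theorem previously available for the RSJ model concerns strong damping. For $k>2$, Levi [2] and Qian, Shen and Zhang [3] showed that the attractor is a circle. Martins [4] showed that this condition is optimal among equations of pendulum type.

For weak damping, most work concerns the presence of chaos. It includes Melnikov's criterion [5], its justification for rapid forcing [6–8], estimates of strong-drive thresholds [9], and computer-assisted horseshoes [10]. These results do not exclude chaos throughout phase space at all amplitudes. Indeed, Melnikov's criterion $F>(4k/\pi)\cosh(\pi\omega/2)$, read literally, allows chaos at every frequency.

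We prove that the threshold exists for every $k>0$ and determine its asymptotic form. The main new result is the global exclusion of chaos, down to the optimal exponentially small damping. The matching existence of horseshoes in the RSJ model can also be deduced from Delshams and Seara [7]; we give one argument for all three models.

Two tools come from earlier work. Lemma 1 is a version of Neishtadt's averaging theorem [11] with Treschev's sharp exponent [12], proved through difference equations in complex time in the spirit of [13]. The use of Dirichlet's theorem to cover the resonances is due to Lochak [14]; see [15] for maps.

## 2. The Analysis

Let $T=2\pi/\omega$, and let $P$ be the period map, which acts on the cylinder in the RSJ model. Following [1], call a solution *simple* if it is $T$-periodic or, in the RSJ model, phase-locked and traveling:

$$x(t+qT)=x(t)+2\pi p\quad\text{for integers } q\ge1,\ p\neq0.$$

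Call $(k,\omega)$ *non-chaotic* if, for every $F$, every solution converges to a simple one as $t\to\infty$. For the Duffing oscillators this is required of the solutions that remain bounded. Let $\omega_T(k)$ be the supremum of the frequencies at which this property fails. Put

$$\sigma=\pi/2\ \ (\text{RSJ}),\qquad \sigma=\pi\ \ (V_1),\qquad \sigma=\pi/\sqrt2\ \ (V_3).$$

**Theorem.**

(a) *Fix $0<\alpha<\sigma$ and $k_1>0$. For all sufficiently large $\omega$, every pair $(k,\omega)$ with $e^{-\alpha\omega}\le k\le k_1$ is non-chaotic.*

(b) *Fix $\alpha>\sigma$. For all sufficiently large $\omega$ and all $0<k\le e^{-\alpha\omega}$, the map $P$ has a horseshoe for some $F$. For the RSJ model and $V_1$, it also has a strange attractor for a set of amplitudes of positive measure.*

*Consequently $\omega_T(k)<\infty$ for every $k>0$, and*

$$\omega_T(k)=\frac{1+o(1)}{\sigma}\,\ln\frac1k\qquad(k\to0). \tag{3}$$

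After a shift of time, the substitution $x=y+A\sin\omega t$ with $A=F/(\omega\sqrt{\omega^2+k^2})$ gives

$$\dot y=v,\qquad \dot v=-kv-V'(y+A\sin\omega t). \tag{4}$$

We prove (a) by contradiction, along a sequence of parameters with $\omega\to\infty$. We suppress the index and pass to subsequences freely. Assertions hold far enough along the sequence. Constants and neighborhoods are independent of the index, and neighborhoods may be shrunk finitely often. Holomorphic maps are real on real points. On the cylinder, vector fields and displacements are $2\pi$-periodic in $y$.

The first lemma replaces a map by a flow.

**Lemma 1.** *Let $Y$ be an entire vector field in $z=(y,u)$, with flow $\Phi^s$, and let $B$ be a compact real set. Suppose all solutions starting in $B$ continue holomorphically along $[-ia,ia]$. Suppose that, on a complex neighborhood of the set they sweep out, the holomorphic maps $f$ satisfy*

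$$f=\mathrm{id}+\tau(Y+o(1)),\qquad \det Df=e^{-\kappa\tau},\qquad \tau\to0^+ . \tag{5}$$

*Put $\eta=e^{-2\pi a/\tau}$. On a complex neighborhood of $B$ there are holomorphic fields $X\to Y$, with flows $\Phi_X^s$, such that*

$$\operatorname{div}X=-\kappa+O(\eta),\qquad |f(z)-\Phi_X^\tau(z)|\le C\tau\eta\,|X(z)|. \tag{6}$$

*Proof.* By compactness, the hypothesis persists for some $a'>a$. Put $\ell=a'/\tau$. Inside the strip $|\operatorname{Im}\zeta|<\ell$, let

$$S=\{|\operatorname{Re}\zeta|<\tfrac14\},\qquad R=\{-\tfrac14<\operatorname{Re}\zeta<\tfrac54\}.$$

For bounded holomorphic $g$ on $S$, we construct a holomorphic function $\Sigma g$ on $R$, linear in $g$, with

$$\Sigma g(\zeta+1)-\Sigma g(\zeta)=g(\zeta),\quad \Sigma g(0)=0,\quad |\Sigma g(\zeta)|\le C(1+|\operatorname{Im}\zeta|)\sup|g|. \tag{7}$$

Let $\chi$ be a smooth real function of $\operatorname{Re}\zeta$, equal to $1$ left of $-\frac18$ and to $0$ right of $\frac18$. For $\zeta\in S$, set $g_0(\zeta)=-\chi(\zeta)g(\zeta)$ and $g_0(\zeta+1)=(1-\chi(\zeta))g(\zeta)$. Set $g_0=0$ elsewhere in $R$. Then $\bar\partial g_0$ equals $-g\bar\partial\chi$ on $S$ and its translate on $S+1$. Hence

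$$g_0(\zeta)+\iint_S\cot\pi(\zeta-\zeta')\,(g\bar\partial\chi)(\zeta')\,d^2\zeta'$$

is holomorphic. Subtracting its value at $0$ defines $\Sigma g$. The bound in Eq. (7) holds because the cotangent has integrable poles and tends exponentially to constants in the imaginary directions.

Next put

$$G(\zeta,w)=\Phi^{-\tau(\zeta+1)}\circ f\circ\Phi^{\tau\zeta}(w)-w.$$

By Eq. (5) and Cauchy's estimate, $G$ and $\partial_wG$ are $o(\tau)$ for $\zeta\in R$ and $w$ near $B$. Since $\|\Sigma\|=O(1/\tau)$, the equation $w=z+\Sigma[G(\cdot,w(\cdot))]$ is solved by contraction. Its solution $w_\zeta(z)=z+o(1)$ is holomorphic in $(\zeta,z)$. Extend it to $R+1$ by $w_{\zeta+1}=w_\zeta+G(\zeta,w_\zeta)$. The maps $Z_\zeta=\Phi^{\tau\zeta}\circ w_\zeta$ satisfy

$$Z_0=\mathrm{id},\qquad Z_{\zeta+1}=f\circ Z_\zeta .$$

Define $X_0=\tau^{-1}\partial_\zeta Z_\zeta|_{\zeta=0}$. Eq. (7) gives $w_\zeta-z=o(\tau)$ near $\zeta=0$, so $X_0\to Y$.

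For $0\le r\le1$, the functions

$$Z_\zeta^{-1}\circ Z_{\zeta+r}=w_\zeta^{-1}\circ\Phi^{\tau r}\circ w_{\zeta+r},\qquad e^{\kappa\tau\zeta}\det DZ_\zeta$$

are bounded and $1$-periodic in $\zeta$, and therefore extend to the whole strip. By Fourier expansion, their $\zeta$-derivatives at $0$ are $O(e^{-2\pi\ell})$. Thus

$$\partial_rZ_r=\tau X_0(Z_r)+O(e^{-2\pi\ell}),\qquad \tau(\kappa+\operatorname{div}X_0)=O(e^{-2\pi\ell}).$$

Since $e^{-2\pi\ell}=o(\tau\eta)$, Gronwall's inequality gives $f=Z_1=\Phi_{X_0}^\tau+O(\tau\eta)$.

Finally, every field $X$ satisfies $\Phi_X^\tau-\mathrm{id}=\tau M_XX$, where the matrix $M_X=\tau^{-1}\int_0^\tau D\Phi_X^t\,dt$ is near the identity. Set $X=\tau^{-1}M_{X_0}^{-1}(f-\mathrm{id})$. Then $X-X_0=O(\eta)$, together with its derivatives, and

$$f-\Phi_X^\tau=\tau(M_{X_0}-M_X)X.$$

This proves Eq. (6). ∎

Join successive points $z_n,z_{n+1}$ of an orbit by the arc $\Phi_X^t(z_n)+(t/\tau)(z_{n+1}-\Phi_X^\tau(z_n))$, $0\le t\le\tau$. By Eq. (6), the resulting curve satisfies

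$$\dot z=X(z)+O(\eta|X(z)|). \tag{8}$$

The error vanishes with $X$. This lets us treat degenerate equilibria along with all the others.

**Lemma 2.** *In Lemma 1, let $Y=(u,-W'(y)-\kappa_\infty u)$ and $B=\{|u|\le h(y)\}$, with $h\ge0$ continuous on a compact interval or on the circle. Assume $\kappa>0$ and $\eta=o(\kappa)$.*

*In the plane, every forward orbit staying in $B$ converges to a fixed point. On the cylinder, let $-\bar b$ be the mean over $y$ of $X^u$ on the curve $X^y=0$. Then such an orbit either converges to a fixed point or satisfies $\bar b\,y\to-\infty$. The latter requires $|\bar b|\le C\kappa$.*

*Proof.* The curve $X^y=0$ is a graph $u=u_0(y)$ with $u_0\to0$. Make the area-preserving change $u\mapsto u-u_0(y)$, and define

$$U'(y)=-X^u(y,0),\qquad K=U(y)+\int_0^uX^y\,du,\qquad N=|u|+|U'(y)|.$$

Then $K_u=u(1+o(1))$, $K_y=U'+O(u^2)$, and $|X|$ is comparable to $N$. Integrating the divergence in $u$ gives $X^u=-K_y-\kappa u+O(\eta|u|)$. So along Eq. (8),

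$$\dot y=K_u+O(\eta N),\qquad \dot u=-K_y-\kappa u+O(\eta N),$$

$$\dot K=-\kappa uK_u+O(\eta N^2),\qquad \frac d{dt}(uU')\le-\tfrac12U'^2+Cu^2+C\eta N^2 .$$

For a small fixed $\epsilon>0$, the function $L=K+\epsilon\kappa uU'$ therefore satisfies $\dot L\le-c\kappa N^2$.

If $L$ is bounded below along the orbit, then $N\to0$. If the analytic function $U'$ has isolated zeros, the orbit converges. If $U'\equiv0$, take $U=0$. Then $L$ is comparable to $N^2$ and decays exponentially, so the orbit again converges.

Otherwise we are on the cylinder. There $L-\bar by$ is bounded, so $\bar by\to-\infty$. By reflection, assume $\bar b>0$ and $y\to-\infty$. The function $N$ never vanishes along this orbit, and $\dot u=-U'(1+O(\eta))$ at each zero of $u$.

Suppose such a zero occurs at $y_0$ with $U'(y_0)<0$. Since $U'$ has positive mean, it has a nearest zero $y_1<y_0$. On the line $y=y_1$ we have $L=K\ge U(y_1)>U(y_0)$, so the orbit can never reach that line. This contradicts $y\to-\infty$. All zeros of $u$ are therefore downward crossings, and $u$ eventually has a fixed sign.

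On a unit time interval, put $j=\int|u|\,dt$ and $N_1=\max N$. There $U'(y(t))$ varies by $O(j+\eta N_1)$. Hence $u$ is within $O(j+\eta N_1)$ of a linear function whose slope is the initial value of $-U'$. The $L^1$ norm of a linear function controls its coefficients, so $N_1\le Cj$.

Summing over consecutive unit intervals after $u$ has fixed its sign gives

$$|\Delta y|\ge c\int N\,dt,\qquad |\Delta K|\le C\kappa\int N\,dt .$$

Since $\Delta K=\bar b\,\Delta y+O(1)$ and $|\Delta y|\to\infty$, we obtain $|\bar b|\le C\kappa$. ∎

## A. RSJ Model

The map $P$ multiplies both area and $\oint v\,dy$ by $e^{-kT}$. Every orbit has accumulation points on the cylinder, and they satisfy $|v|\le1/k$.

Call a simple closed curve around the cylinder a *barrier* for an iterate $f$ of $P$ if it is disjoint from its image. One of its closed sides is then mapped into its own interior. So no $f$-orbit accumulates on a barrier, and every $f$-orbit eventually stays on one side.

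**Lemma 3.** *Let $f$ be an iterate of $P$, written in coordinates on an annulus around the cylinder. Let Lemma 1 apply with*

$$Y=(u,\,-J\sin y-b-\kappa_\infty u). \tag{9}$$

*Suppose $f$ multiplies $\oint(u+\beta)\,dy$ by $e^{-\kappa\tau}$, where $\kappa\beta\to b$ and either $\beta=0$ or $|\beta|\to\infty$. Put $H_0=\frac12u^2-J\cos y$. Let $z_*$ be an accumulation point of an $f$-orbit, with $z_*\to z_\infty$ along the sequence.*

(i) *Suppose $B=\{H_0\le h\}$ with $h>\max(|J|,H_0(z_\infty))$, and $\eta=o(\kappa)$. If $\beta=0$, suppose also that $f=P$ and $u=v$. Then the orbit converges to a fixed point of $f$.*

(ii) *Suppose $H_0(z_\infty)>|J|$, and $B$ is a thin annulus about the level curve through $z_\infty$. Then $\kappa(1+|\beta|)=O(\eta)$. On a complex neighborhood of $B$, the map $f$ is within $O(\eta)$ of the time-$\tau$ map of a single-valued Hamiltonian $H\to H_0$.*

*Proof.* The form $\vartheta=X^y\,du-(X^u+\kappa(u+\beta))\,dy$ has $d\vartheta=O(\eta)$. For a graph $\Gamma$ around the cylinder,

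$$\frac d{dt}\left(e^{\kappa t}\oint_{\Phi_X^t\Gamma}(u+\beta)\,dy\right)=-e^{\kappa t}\oint_{\Phi_X^t\Gamma}\vartheta .$$

By Stokes' theorem, the periods on the right agree to $O(\eta)$. Integrating over $[0,\tau]$ and comparing with $f$ gives $\oint_\Gamma\vartheta=O(\eta)$.

Integrate $\vartheta$ along a fixed analytic graph, with its mean removed, and then vertically. This gives a single-valued holomorphic $H\to H_0$ with $\vartheta=dH+O(\eta)$. Thus

$$X=\big(H_u,\,-H_y-\kappa(u+\beta)\big)+O(\eta),\qquad \dot H=-\kappa(u+\beta)H_u+O(\eta).$$

On a level curve with $H$ bounded away from $|J|$ from above, $(u+\beta)H_u$ has a fixed sign and modulus at least $c(1+|\beta|)$. The curve is therefore a barrier unless $\kappa(1+|\beta|)=O(\eta)$. Applied to the curve through $z_*$, this proves (ii).

In (i), the two curves $H=h'$, with $h'$ slightly below $h$, are barriers. They eventually confine the orbit, so Lemma 2 applies. The period of $\vartheta$ on $X^y=0$ gives $\bar b=\kappa(\beta+o(1))$. If $|\beta|\to\infty$, this excludes drift.

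If $\beta=0$, use the mirror solution $-y(t+T/2)$ of Eq. (4). Its stroboscopic points are within $O(T)$ of the reflected original ones, so they too eventually stay in $B$. Were there drift, the two solutions would drift in opposite directions. Lemma 2 allows only one direction. ∎

**Proof of (a).** Suppose each member of the sequence has a solution that does not converge to a simple one. Let $z_*=(y_*,v_*)$ be an accumulation point of its $P$-orbit. For any $n$, it is also an accumulation point of the $P^n$-orbit of one of the first $n$ points, and we apply Lemma 3 to that orbit.

Dirichlet's theorem gives coprime integers $p,q$ with

$$1\le q\le\omega^{1/4},\qquad \Omega=p\omega/q,\qquad |v_*-\Omega|\le\omega^{3/4}/q .$$

Since $k|v_*|\le1$, we have $k|\Omega|\le2$. Choose a velocity scale $\lambda$ as follows.

- **Case I:** $q=1$ and $v_*-\Omega$ is bounded. Put $\lambda=1$.
- **Case II:** $q\ge2$ or $|v_*-\Omega|\to\infty$. Put $\lambda=\max\{|v_*-\Omega|,\ (k|\Omega|)^{1/2},\ \omega^{-1/2}\}$.

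Define

$$u=\frac{v-\Omega}{\lambda},\quad f=P^q-(2\pi p,0),\quad \tau=qT\lambda,\quad \kappa=\frac k\lambda,\quad \beta=\frac\Omega\lambda=\frac{2\pi p}{\tau}.$$

Both $\tau$ and $\tau/\lambda^2$ are $O(\omega^{-1/4})$. Either $\beta=0$ or $|\beta|\to\infty$. The quantities $\kappa$, $\kappa\beta$ and $u_*$ are bounded, so we may assume $\kappa\to\kappa_\infty$, $\kappa\beta\to b$ and $z_*\to z_\infty$.

With $\tilde y=y-\Omega t$ and $s=\lambda t\in[0,\tau]$, Eq. (4) becomes

$$\frac{d\tilde y}{ds}=u,\qquad \frac{du}{ds}=-\kappa(u+\beta)-\lambda^{-2}\sin(\tilde y+\Omega t+A\sin\omega t).$$

For complex initial data in a compact set, $u$ changes by $o(1)$ and $\tilde y$ by $O(\tau)$, uniformly in $A$. Freezing $\tilde y$ in the sine therefore costs $O(\tau^2/\lambda^2)=o(\tau)$. The mean of the frozen sine over $[0,qT]$ is $0$ if $q\ge2$, and is $J_{-p}(A)\sin\tilde y$ if $q=1$, where $J_n$ is the Bessel function.

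Hence Eqs. (5) and (9) hold locally uniformly in $\mathbb C^2$. In Case I, $J=\lim J_{-p}(A)\in[-1,1]$. In Case II, $J=0$. There are three possibilities.

*1. Case I, with $H_0(z_\infty)\le|J|$.* Here $\kappa=k$ and $\eta=e^{-a\omega}$. We find an admissible $a$ with $\eta=o(k)$.

- If $J=0$, the field $Y$ is affine, and we take any $a>\alpha$.
- If $\kappa_\infty>0$, any small $a$ suffices.
- If $bJ\ne0$, then $p$ is bounded, because $\sup_A|J_n(A)|\le n^{-1/3}$ for $n\ge1$ [16]. Since $kp\omega\to b$, we have $k\ge c/\omega$, and any small $a$ suffices.
- Otherwise $b=\kappa_\infty=0$ and $J\neq0$. The nonconstant solutions in $\{H_0\le|J|\}$ have $u=\pm2m\sqrt{|J|}\operatorname{cn}(\sqrt{|J|}\,(s-s_0),m)$, with modulus $0<m\le1$.

In the last alternative, the Jacobi functions are holomorphic in a strip of half-width

$$K'(m)=\frac{\pi}{2\operatorname{agm}(1,m)}\ge\frac\pi2, \tag{10}$$

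where agm is the arithmetic–geometric mean. Since $|J|\le1$, we may take $\alpha<a<\pi/2$ and $h$ slightly above $|J|$.

In each alternative, Lemma 3(i) gives convergence to a simple solution, a contradiction.

*2. Case II, with $H_0(z_\infty)\le|J|=0$.* Then $u_*\to0$, so $\lambda\ne|v_*-\Omega|$ and $q\ge2$.

If $\lambda=(k|\Omega|)^{1/2}$, then $Y=(u,\pm1)$. The circle $u=u_*$ is a barrier, which is impossible.

Otherwise $\lambda=\omega^{-1/2}$, so $\tau=O(\omega^{-5/4})$ and $\kappa\ge k$. Thus $\eta=o(\kappa)$. Lemma 3(i) gives convergence to a locked traveling solution, a contradiction.

*3. Either case, with $H_0(z_\infty)>|J|$.* Apply Lemma 3(ii) with a small $a$. Now $\eta\le e^{-c\omega^{1/4}}$, which is smaller than every power of $1/\omega$.

Use action–angle variables $(\theta,I)$ for $H$, normalized by $\oint I\,d\theta=\oint u\,dy$. They converge to those of $H_0$ on a fixed complex neighborhood, where

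$$f(\theta,I)=(\theta+\tau\nu(I),\,I)+O(\eta).$$

Write $I_*=I(z_*)$ and $\nu_*=\nu(I_*)$. The limit of $\nu'(I_*)$ is positive, because $\int_0^{2\pi}\sqrt{2(h+J\cos y)}\,dy$ has positive first and negative second derivative in $h$. Also $|I_*+\beta|\ge c$ and $|\nu_*+\beta|\ge c$.

Put $\tau_1=2\pi\omega^{-2}$. A second use of Dirichlet's theorem gives integers $p_1$ and $1\le q_1\le\omega^2$ with $|q_1\tau\nu_*-2\pi p_1|\le\tau_1$. Define

$$\lambda_1=\frac{\tau_1}{q_1\tau\nu'(I_*)},\qquad u_1=\frac{q_1\tau\nu_*-2\pi p_1}{\tau_1}+\frac{I-I_*}{\lambda_1}.$$

Since $\tau\ge2\pi\omega^{-3/2}$, we have $c\omega^{-4}\le\lambda_1\le C\omega^{-1/2}$. The error accumulated in $q_1$ iterations is $O(q_1^2\eta)$. In the coordinates $(\theta,u_1)$, therefore,

$$f^{q_1}-(2\pi p_1,0)=\mathrm{id}+\tau_1\big((u_1,0)+o(1)\big)$$

for $|u_1|\le4$ and $\theta$ in a fixed complex strip. The new constants are

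$$\kappa_1=\kappa q_1\tau/\tau_1\ge k,\qquad \beta_1=(I_*+\beta)/\lambda_1+O(1).$$

Thus $|\beta_1|\to\infty$. The bound $\kappa(1+|\beta|)=O(\eta)$ gives $\kappa_1\beta_1\to0$. For a small fixed $a$, the new error is $e^{-a\omega^2}=o(\kappa_1)$.

Since $|u_1(z_*)|\le1$, Lemma 3(i) applies with $h=1$. The limiting solution advances in time $qq_1T$ by

$$2\pi(pq_1+p_1)=q_1\tau(\beta+\nu_*)+O(\tau_1)\ne0.$$

It is therefore simple. This last contradiction proves (a). ∎

**Proof of (b).** We use (a) to control the error in Melnikov's method. Let $x_0(t)=2\arctan\sinh t$ be the separatrix, and take the section $x=0$.

Replace the forcing by a small bounded continuous function $h(t)$, and allow small $k$ of either sign. There are unique solutions near $x_0$ on $t\le0$ and on $t\ge0$ that meet the section at $t=0$. They depend smoothly on $(k,h)$ in the supremum norm. This follows from the implicit function theorem and the exponential dichotomies of the variational equation on the half-lines [17].

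Let $D(k,h)$ be the energy $\frac12\dot x^2+V$ of the first solution at $t=0$, minus that of the second. Linearizing the energy balance gives

$$D(k,h)=\int\dot x_0h\,dt-k\int\dot x_0^2\,dt+O(k^2+\|h\|^2).$$

For $h=F\sin(\omega t+\phi)$, the function $D$ is thus a nonvanishing multiple of $g(F,\phi)-k$, for a smooth function $g$. Each derivative of $g$ is bounded on a fixed set $0\le F\le F_0$, uniformly in $\omega$. Moreover,

$$g(0,\phi)=0,\quad g_F(0,\phi)=M\sin(\phi+\phi_0),\quad M=\frac{|\int\dot x_0e^{i\omega t}dt|}{\int\dot x_0^2\,dt}. \tag{11}$$

Here $M=\frac\pi4\operatorname{sech}(\pi\omega/2)=e^{-(\sigma+o(1))\omega}$.

The two solutions trace the unstable and stable manifolds on the section as $\phi$ varies. A root of $g=k$ with $g_\phi\ne0$ is therefore a transverse homoclinic point, and gives a horseshoe by the Smale–Birkhoff theorem.

The reversal $x(t)\mapsto-x(-t)$ changes the sign of $k$, so the range of $g(F,\cdot)$ is symmetric about $0$. Fix $\alpha_1<\sigma$. If $\max_\phi g>e^{-\alpha_1\omega}$, the mean value theorem gives a point where $g>e^{-\alpha_1\omega}$ and $g_\phi\neq0$. Taking $k=g$ there contradicts (a) for large $\omega$.

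Hence $\|g\|_{C^0}\le e^{-(\sigma-o(1))\omega}$. The interpolation inequality

$$\|g\|_{C^4}\le C_n\|g\|_{C^0}^{1-4/n}\|g\|_{C^n}^{4/n},$$

with $n$ arbitrarily large, gives the same form of bound for $\|g\|_{C^4}$. For fixed $\epsilon>0$ and $0<F\le e^{-\epsilon\omega}$, Taylor's formula now yields

$$g=FM\,[\sin(\phi+\phi_0)+o(1)],\qquad g_F=M\,[\sin(\phi+\phi_0)+o(1)],$$

uniformly, with two $\phi$-derivatives.

If $k\le e^{-\alpha\omega}$ with $\alpha>\sigma$, then $F=2k/M$ lies in this range for $\epsilon=(\alpha-\sigma)/2$. The equation $g=k$ has a simple root, which gives the horseshoe.

At some $F=(1+o(1))k/M$, the nondegenerate maximum of $g$ crosses $k$ with $g_F>0$. This is a generically unfolded quadratic homoclinic tangency. By Mora and Viana [18], such an unfolding at a dissipative saddle without low-order resonances yields strange attractors for a parameter set of positive measure. Our Floquet exponents tend to $\pm1$ and have sum $-k<0$. Their ratio tends to $-1$ without equaling it, so these conditions hold for large $\omega$. ∎

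## B. Duffing Oscillators

The accumulation points of a forward-bounded orbit lie on solutions bounded on all of $\mathbb R$. For large $\omega$ and $k\le k_1$, we verify two facts about each potential.

1. Either there is at most one solution bounded on $\mathbb R$, or $A$ and $(y,v)$ along all such solutions are bounded by a constant.
2. For $k=0$, the bounded solutions of the average of Eq. (4) are holomorphic in $|\operatorname{Im}t|<\sigma$. They fill a compact set $E=\{|v|\le h(y)\}$, possibly a point or empty.

These facts imply (a). If the bounded solution is unique, it is $T$-periodic and every forward-bounded orbit converges to it.

Otherwise we may assume that $A$ and $k$ converge. Then $f=P$ satisfies Eq. (5), with $\tau=T$, $\kappa=k$ and $Y$ the limiting averaged field. If $\lim k>0$, apply Lemma 2 on a large rectangle with a small $a$.

If $k\to0$, uniformly bounded invariant sets of $P$ can accumulate only on bounded orbits of $Y$, that is, on $E$. Apply Lemma 2 on a small neighborhood of $E$, with $\alpha<a<\sigma$. In either event, every forward-bounded orbit converges to a fixed point of $P$.

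The proof of (b) carries over with the separatrices and sections given below. We will use

$$\operatorname{agm}(1,m)\le\Big(\frac{1+m^2}2\Big)^{1/2}\le(1-m^2+m^4)^{1/4}. \tag{12}$$

- **The potential $V_1=\frac12x^2-\frac13x^3$.**

Put $w=x-\frac12$, $\xi=w-A\sin\omega t$ and $\rho=1+A/\omega$. Then $\ddot\xi+k\dot\xi=w^2-\frac14$.

Multiply by $\psi=\chi^4$, where $\chi$ is a translate of a fixed smooth cutoff equal to $1$ on an interval of length $3$. Since $|\ddot\psi-k\dot\psi|\le C\psi^{1/2}$, integration by parts gives

$$\int\psi w^2\le C+C\Big(\int\psi w^2\Big)^{1/2}+CA/\omega .$$

So $\int w^2\le C\rho$ on that interval. There, $\xi$ differs by $O(\rho)$ in $C^1$ from a solution of $\ddot\xi+k\dot\xi=0$. The means of $\xi$ on the first and last unit subintervals are $O(\rho)$, which bounds that solution. Hence $|\xi|+|\dot\xi|\le C\rho$.

Taking $L^2$ norms in $A\sin\omega t=w-\xi$ gives $A\le C(1+A/\omega)$. Thus $A$ is bounded, and fact 1 follows.

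For $A^2\ge\frac12$, the set $E$ is a point or empty. Otherwise the averaged solutions are $y=\frac12+\mu^2(x(\mu t)-\frac12)$, where $\mu=(1-2A^2)^{1/4}\le1$ and $x$ solves the unforced, undamped equation. Up to time shifts, its nonconstant bounded solutions are

$$x=\tfrac12-2(1+m^2)\lambda^2+6m^2\lambda^2\operatorname{sn}^2(\lambda t,m),\qquad \lambda^{-1}=2(1-m^2+m^4)^{1/4}.$$

Eqs. (10) and (12) give $K'/\lambda\ge\pi$, proving fact 2.

For (b), use $x_0=1-\frac32\operatorname{sech}^2(t/2)$, the section $\dot x=0$, and the reversal $x(t)\mapsto x(-t)$. The numerator in Eq. (11) is $6\pi\omega^2/\sinh\pi\omega$.

- **The potential $V_3=\frac12x^2-\frac14x^4$.**

Any positive quartic coefficient reduces to this one by scaling $x$ and $F$. For a solution bounded on $\mathbb R$, the maximum principle gives

$$|x|\le1+F^{1/3},\qquad |y|\le1+A.$$

(If a supremum is not attained, pass to a limit of translates.) Put $\hat F=F/\omega^2\ge A$. If $\hat F$ is bounded, so are $A$ and $y$, and Eq. (4) then bounds $v$.

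For large $\hat F$, multiply Eq. (1) by $\sin^3\omega t$ and average over a period $[nT,(n+1)T]$. Integration by parts gives

$$\tfrac38F\le C\omega^2\langle|x|\rangle+(1+F^{1/3})\langle x^2\rangle,\qquad\text{so}\qquad \hat F\le C(1+\hat F^{1/3})(1+\langle x^2\rangle).$$

The difference $\xi$ of two bounded solutions $x_1,x_2$ satisfies $\ddot\xi+k\dot\xi=(Q-1)\xi$, where $Q=x_1^2+x_1x_2+x_2^2\ge\frac34x_1^2$. Above a fixed value of $\hat F$, we thus have $\langle Q\rangle\ge4$ on every period. On such a period,

$$\int\xi^2\le2T\min\xi^2+2T^2\int\dot\xi^2\le\tfrac12\int Q\xi^2+2T^2\int\dot\xi^2 .$$

For $T^2\le\frac18$, it follows that

$$\Big[\xi\dot\xi+\tfrac k2\xi^2\Big]_{nT}^{(n+1)T}=\int\big(\dot\xi^2+(Q-1)\xi^2\big)\ge\int\big(\xi^2+\tfrac12\dot\xi^2\big).$$

The bracket is bounded, so summing over $n$ gives $\xi\in H^1(\mathbb R)$. The bracket then tends to $0$ at both ends, and the same sum forces $\xi=0$. This proves fact 1.

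For $A^2\ge\frac23$, the set $E$ is the origin. Otherwise the averaged solutions are $y=\mu x(\mu t)$, with $\mu=(1-\frac32A^2)^{1/2}\le1$. The nonconstant bounded unforced solutions are, up to sign and time shifts,

$$x=\sqrt2\,m\lambda\operatorname{sn}(\lambda t,m),\qquad \lambda^{-2}=1+m^2 .$$

Eqs. (10) and (12) give $K'/\lambda\ge\pi/\sqrt2$, proving fact 2.

For (b), use $x_0=\tanh(t/\sqrt2)$, the section $x=0$, and the reversal $x(t)\mapsto-x(-t)$. The numerator in Eq. (11) is $\sqrt2\pi\omega/\sinh(\pi\omega/\sqrt2)$. This separatrix is heteroclinic. The symmetry $x(t)\mapsto-x(t+T/2)$ turns one transverse connection into a transverse cycle, which gives a horseshoe by the inclination lemma.

This completes the proof of the Theorem.

## 3. Conclusion

For every positive damping, each of the three oscillators has a finite frequency above which only simple steady states exist, at all driving amplitudes. As $k\to0$,

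$$\omega_T\sim\frac2\pi\ln\frac1k\ \ (\text{RSJ}),\qquad \omega_T\sim\frac1\pi\ln\frac1k\ \ (V_1),\qquad \omega_T\sim\frac{\sqrt2}\pi\ln\frac1k\ \ (V_3).$$

The same formulas hold if the threshold is defined by the presence of horseshoes or, for the first two models, of strange attractors.

The polynomial formulas of [1] stay bounded as $k\to0$, so they cannot hold at weak damping. In that limit, symmetric and asymmetric wells obey one law, whose coefficient is set by the complex singularity of the separatrix.

The proof does not give numerical values for "sufficiently large $\omega$". It therefore does not assess the fits of [1] at moderate damping or determine their constant $k_0$. The two Duffing potentials that grow at infinity, for which [1] reports no amplitude-independent threshold, are not treated here.
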